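\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{keyDefinition}{Definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{keyTheorem}[keyDefinition]{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
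\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1: (#2)}}

\begin{document}
\title{Grassmannian twists on the derived category beyond type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan's Grassmannian twist can be defined for Calabi--Yau vector bundles over very general families of linear subspaces. Under regularity assumptions on the family, we prove that it is an autoequivalence exactly when a numerical invariant, the defect, is at most one. This gives twist autoequivalences, in every rank, for bundles over symplectic and orthogonal Grassmannians. It also shows that the twist fails to be an autoequivalence in the exceptional types. The functors giving the new twists are not spherical. For varieties of lines on complete intersections, where the defect can be arbitrarily large, we obtain an autoequivalence by shrinking the source category.
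\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and construction}

The spherical twist of Seidel and Thomas \cite{ST}, and its family version due to Horja \cite{Hor}, attach derived autoequivalences to suitable smooth subvarieties. Donovan \cite{Don} found a twist around a singular subvariety. He considered the total space of $\Hom(V,S)$ over the Grassmannian $\Gr(r,V)$, and resolved the locus where $V\to S$ drops rank by choosing a hyperplane in $S$. The resolution defines a functor $F$, and his main theorem says that the twist $T_F$ is an autoequivalence when $r=2$.

The construction makes sense for other families of $r$-planes, and our aim is to find those for which it works. Let $V$ be a $d$-dimensional vector space over an algebraically closed field, let $r\geq2$, and let $Z\subset\Gr(r,V)$ be a smooth connected closed subvariety. Write $Z_0$ and $Z_{00}$ for the varieties of subspaces of dimension $r-1$ and $r-2$ contained in some member of $Z$. The letters $S$, $H$, $K$ denote points of $Z$, $Z_0$, $Z_{00}$, and also the tautological bundles. There are flag varieties
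$$\hat Z=\{H\subset S\}\To Z_0,\qquad \hat Z_0=\{K\subset H\}\To Z_{00}.$$
The fibre $Y_K\subset\PP(V/K)$ of the second map is covered by the lines $\PP(S/K)$ with $K\subset S\in Z$. A \emph{line of $Y_K$} will always mean one of these.

\begin{keyDefinition}
The family $Z$ is \textbf{regular} if $Z_0$ and $Z_{00}$ are smooth, $\hat Z_0\to Z_{00}$ is smooth with connected fibres, and $f:=\dim\hat Z-\dim Z_0$ is positive. Putting $n:=\dim Y_K$, its \textbf{defect} is
$$\kappa:=n-f-1.$$
A regular family is \textbf{uniform} if $\hat Z\to Z_0$ is flat with irreducible general fibre, and any two points of each $Y_K$ are joined by a chain of lines.
\end{keyDefinition}

The defect is the codimension, in a general $Y_K$, of the cone swept out by the lines through a general point.

Take a regular family and a vector space $W$ of dimension $w$. Set
$$X:=\Tot_Z\Hom(W,S),\quad \hat B:=\Tot_{\hat Z}\Hom(W,H),\quad X_0:=\Tot_{Z_0}\Hom(W,H).$$
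Forgetting $S$ or $H$ gives proper maps
$$X_0\overset{\pi}{\longleftarrow}\hat B\overset{j}{\To}X.$$
The image of $j$ is the \emph{big stratum}, where $W\to S$ is not surjective. It is a proper subvariety precisely when $w\geq r$. Following \cite{Don}, put $F:=j_*\pi^*$, let $R$ be its right adjoint, and put $T_F:=\Cone(FR\to\id)$.

\begin{keyTheorem}\label{key.main}
\textbf{[Theorems \ref{thm.main}, \ref{thm.converse}]} Let $Z$ be regular, and suppose that $\omega_X\simeq\cO_X$ and $w\geq r$. If $\kappa\leq1$, then $T_F$ is an autoequivalence of $D^b(X)$. If $Z$ is uniform, the converse holds.
\end{keyTheorem}

Donovan's theorem is the case $Z=\Gr(2,V)$, $W=V$, which has $\kappa=0$. For homogeneous varieties we obtain a classification.

\begin{keyTheorem}\label{key.homogeneous}
\textbf{[Corollary \ref{cor.examples}, Theorem \ref{thm.homogeneous}]} In characteristic zero, $T_F$ is an autoequivalence for every $r\geq2$ in the following cases:
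\begin{enumerate}
\item $Z=\Gr(r,d)$, with $d>r$ and $w=d$;
\item $Z=\IGr(r,d)$ is a symplectic Grassmannian, with $d\geq2r$ even and $w=d-r+1$;
\item $Z=\OGr(r,d)$ is an orthogonal Grassmannian, with $d>2r$ and $w=d-r-1$;
\item $Z\subset\Gr(r,d)$ is a smooth hypersurface of degree $c\leq d-r$, with $d\geq r+2$ and $w=d-c$.
\end{enumerate}
Conversely, if $Z=G/P$ is a generalized Grassmannian of $r$-planes (Definition \ref{def.generalized}) and $T_F$ is an autoequivalence, then $(Z,w)$ is as in (1), (2) or (3).
\end{keyTheorem}

When the defect is larger, the twist can sometimes be repaired.

\begin{keyTheorem}
\textbf{[Theorem \ref{thm.lines}]} Let $Z$ be the variety of lines on a smooth complete intersection, and assume it is smooth and connected of the expected dimension. Suppose that $\omega_X\simeq\cO_X$ and $w\geq2$. After restricting $F$ to the orthogonal of an explicit exceptional collection on the zero section of $X_0$, its twist is an autoequivalence of $D^b(X)$.
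\end{keyTheorem}

\begin{remark}
The negative statements concern only $T_F$. We do not know whether some other twist around the big stratum exists in the exceptional types.
\end{remark}

\subsection{Relation with other results}

Case (1) of Theorem \ref{key.homogeneous} is due to Donovan and Segal \cite{DS}. Jiang and Zong \cite{JZ} recently extended it to derived Grassmannians of two-term complexes of rank zero, over any base. In these results the $Y_K$ are linear spaces, taken with all of their lines, and $F$ is a spherical functor. In cases (2)--(4) the functor $F$ is not spherical (Proposition \ref{prop.not_spherical}). This is possible because $F$ has a kernel: a conservative functor with invertible twist is spherical \cite[Corollary 3.3]{Zhang}.

The space $Q$ in Section \ref{sec.proof}, with its two descriptions by blow-ups, is used for Grassmannians in \cite{JZ}, following ideas of Negu\c t \cite{Neg} and Zhao \cite{Zhao}. Proposition \ref{prop.cotwist} is a version of their comparison. The new feature here is that $Q$ is only a subvariety of one of the blow-ups, of codimension $\kappa$.

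Case (4) is close to the twists obtained by restriction to anticanonical divisors in \cite{Add,HLS}. Our criterion needs only an abstract isomorphism of functors, an idea that appears for spherical functors in \cite{Mea}. The obstruction in Section \ref{sec.points} is a relative of the `one or all' axiom for polar spaces \cite{BS}.

\subsection{Outline}
\begin{itemize}
\item Section \ref{sec.review} fixes conventions on twists.
\item Section \ref{sec.construction} describes $F$, its adjoints and the examples.
\item Section \ref{sec.criterion} gives an autoequivalence criterion that does not require sphericity.
\item Section \ref{sec.proof} verifies the criterion when $\kappa\leq1$.
\item Section \ref{sec.properties} proves the converse and the classification.
\item Section \ref{sec.lines} treats lines on complete intersections.
\end{itemize}

\section{Review: Twists of functors}\label{sec.review}

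All functors are derived, and pullbacks of tautological bundles are left implicit. We use Fourier--Mukai functors whose kernels have support proper over both factors. Cones of natural transformations are formed in the standard enhancements, or equivalently on kernels. We use base change for derived fibre products as in \cite{BFN}.

Given adjoints $L\dashv F\dashv R$, write $\eta,\epsilon$ for the unit and counit of $F\dashv R$, and $\eta',\epsilon'$ for those of $L\dashv F$. Put
\begin{align*}
T_F&:=\Cone(FR\overset{\epsilon}{\to}\id), & T'_F&:=\Cone(\id\overset{\eta'}{\to}FL)[-1],\\
C&:=\Cone(\id\overset{\eta}{\to}RF), & D&:=\Cone(LF\overset{\epsilon'}{\to}\id)[-1].
\end{align*}
The functor $T'_F$ is left adjoint to $T_F$ \cite[Section 5]{AL}. We call $C$ the \emph{cotwist} and $D$ the \emph{dual cotwist}. The functor $F$ is \emph{spherical} if $C$ is an autoequivalence and the natural map $R\to CL$ is an isomorphism.

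\section{Twist construction}\label{sec.construction}

\subsection{Resolving the big stratum}

From now on $Z$ is regular. We write $A$ for the tautological map out of $W$, and put
$$e:=w-r+1,\qquad l:=S/H,\qquad m:=H/K.$$
As $H$ moves along a line $\PP(S/K)$, the bundle $l$ has degree $1$, while $m$ and $\det H$ have degree $-1$. Repeating the construction one rank lower gives
$$X_{00}:=\Tot_{Z_{00}}\Hom(W,K)\overset{\pi_0}{\longleftarrow}\hat B_0:=\Tot_{\hat Z_0}\Hom(W,K)\overset{j_0}{\To}X_0.$$
All these varieties are smooth, and $\pi_0$ is smooth with fibres $Y_K$.

\begin{lemma}\label{lem.canonical}
We have $\dim\hat B=\dim X-e$ and
$$\omega_j\simeq l^e\otimes\det H,\qquad \omega_{j_0}\simeq m^{e+1}\otimes\det K.$$
The maps $j_0$ and $\pi$ are Tor-independent, and their fibre product is the variety of $(K\subset H\subset S,\ A:W\to K)$.
\end{lemma}

\begin{proof}
The bundle of hyperplanes $H\subset S$ over $X$ has relative canonical bundle $\det H\otimes l^{1-r}$. Inside it, $\hat B$ is the zero locus of the regular section $W\to l$. Adjunction gives $\omega_j$, and the same argument gives $\omega_{j_0}$. The section $W\to m$ defining $\hat B_0$ remains regular after base change along $\pi$, because it still cuts out a vector subbundle. This proves the last claim.
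\end{proof}

\subsection{Calabi--Yau property and adjoints}

We have $\omega_X\simeq\omega_Z\otimes(\det S)^{-w}$, so $X$ is Calabi--Yau when $\omega_Z\simeq(\det S)^w$. Grothendieck duality gives
$$R=\pi_*(\omega_j\otimes j^*-)[-e],\qquad L=\pi_!\,j^*,\qquad\text{where }\pi_!:=\pi_*(\omega_\pi\otimes-)[f].$$

\begin{proposition}\label{prop.adjoints}
Suppose that $\omega_X\simeq\cO_X$, and put $\Sigma:=\omega_{X_0}^{-1}[e+f]\otimes-$. Then
\begin{equation}\label{eq.omega}
\omega_\pi\simeq l^e\otimes\det H\otimes\omega_{X_0}^{-1},
\end{equation}
and $L\simeq\Sigma R$. Moreover $\DD F\simeq F\DD_0$, where
$$\DD:=(-)^\vee\otimes(\det S)^{-e},\qquad \DD_0:=(-)^\vee\otimes(\det H)^{1-e}[-e].$$
\end{proposition}

\begin{proof}
The first two claims follow from $\omega_\pi\otimes\omega_{X_0}\simeq\omega_{\hat B}\simeq\omega_j$. For the third, use $(F\cG)^\vee\simeq j_*(\omega_j\otimes\pi^*\cG^\vee)[-e]$ and $\omega_j\simeq(\det S)^e\otimes(\det H)^{1-e}$.
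\end{proof}

\subsection{Examples}\label{sec.examples}

The families in Theorem \ref{key.homogeneous} are regular. In the first three cases $Z_0$ and $Z_{00}$ are Grassmannians of the same kind as $Z$, and in the fourth they are ordinary Grassmannians. Their invariants are as follows.
$$\begin{array}{c|c|c|c|c|c}
Z & Y_K & n & f & \kappa & \omega_{X_0}\\ \hline
\Gr(r,d) & \PP(V/K) & d-r+1 & d-r & 0 & \cO\\
\IGr(r,d) & \PP(K^\perp/K) & d-2r+3 & d-2r+1 & 1 & \det H\\
\OGr(r,d) & \text{quadric} & d-2r+2 & d-2r & 1 & \det H\\
\text{degree }c & \PP(V/K) & d-r+1 & d-r-1 & 1 & (\det H)^c
\end{array}$$
The last three are zero loci in $\Gr(r,d)$ of sections of $\wedge^2S^\vee$, $\Sym^2S^\vee$ and $(\det S)^{-c}$. Adjunction shows that the stated values of $w$ make $X$ Calabi--Yau, and gives the last column. In each case $w\geq r$.

\section{An autoequivalence criterion}\label{sec.criterion}

The following criterion asks for control of the dual cotwist only after composing with $F$ on one side and $R$ on the other.

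\begin{proposition}\label{prop.criterion}
Let $F:D^b(X_0)\to D^b(X)$ be a functor between smooth varieties as in Section \ref{sec.review}. Assume that:
\begin{enumerate}
\item $L\simeq\Sigma R$, where $\Sigma$ is a line bundle twist followed by a shift $[s]$ with $s>0$;
\item $FDR\simeq FL$;
\item $\DD F\simeq F\DD_0$ for some exact anti-autoequivalences $\DD$ and $\DD_0$.
\end{enumerate}
Then $T_F$ is an autoequivalence.
\end{proposition}

\begin{proof}
Let $\theta$ be the composite $DR\to LFR\overset{L\epsilon}{\To}L$.

\step{1}{$\theta$ has a section} The composite
$$\Sigma\overset{\Sigma\eta}{\To}\Sigma RF\simeq LF\overset{\epsilon'}{\To}\id$$
is given by a class in $\operatorname{Ext}^{-s}$ between two sheaves on $X_0\times X_0$, so it is zero. Hence $\Sigma\eta$ lifts to $\nu:\Sigma\to D$. We find $\theta\circ\nu R=\Sigma(R\epsilon\circ\eta R)=\id$.

\step{2}{$F\theta$ is invertible} Evaluate $F\theta$ on an object and take cohomology sheaves. By Step 1 and (2), we get surjections between isomorphic coherent sheaves. On a noetherian scheme these are isomorphisms.

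\step{3}{Full faithfulness} Consider the commutative square
$$\begin{array}{ccc}
FR & \overset{\epsilon}{\To} & \id\\
{\scriptstyle\eta'FR}\big\downarrow\phantom{\scriptstyle\eta'FR} & & \phantom{\scriptstyle\eta'}\big\downarrow{\scriptstyle\eta'}\\
FLFR & \overset{FL\epsilon}{\To} & FL.
\end{array}$$
The functor $T'_FT_F$ is the fibre of the map from the homotopy pushout of the upper and left arrows to $FL$. The left arrow is split by $F\epsilon'R$, with complement $FDR$. So the pushout is $\id\oplus FDR$, and it maps to $FL$ by $(\eta',F\theta)$. Step 2 gives $T'_FT_F\simeq\id$. If the composite of a functor with its left adjoint is naturally isomorphic to the identity, then the counit is invertible \cite[Lemma A1.1.1]{Joh}. Thus $T_F$ is fully faithful.

\step{4}{Essential surjectivity} By (3), $\DD$ takes the universal arrow $FR\cG\to\cG$ to the universal arrow $\DD\cG\to FL\DD\cG$. Therefore $T'_F\DD\cG\simeq\DD T_F\cG$, and $T'_F$ kills no non-zero object. It does kill the cone of the unit $\cG\to T_FT'_F\cG$, by Step 3, so that unit is invertible.
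\end{proof}

\section{Autoequivalence property for the twist}\label{sec.proof}

\subsection{Orientation}

In this section $\omega_X\simeq\cO_X$ and $e\geq1$. We show that $D$ differs from $\Sigma$ by an error term $\Theta$, and then that $F\Theta R\simeq0$ if $\kappa\leq1$. The error term lives on
$$Q:=\{(K,H,H',S,A)\ :\ S\in Z,\ \ K\subset H\subset S,\ \ K\subset H'\subset S,\ \ A:W\to K\}.$$
This is a smooth connected variety, being an iterated bundle over $Z$. Put $l':=S/H'$ and $m':=H'/K$, and let $E$ be the divisor $\{H=H'\}$. The maps $m'\to l$ and $m\to l'$ vanish exactly along $E$, so
\begin{equation}\label{eq.E}
l\simeq m'(E),\qquad l'\simeq m(E).
\end{equation}
Let $p$ and $p'$ be the maps to $X_0$ which remember $(H,A)$ and $(H',A)$. We use the same letters on the other spaces below. Define
$$\Theta:=p_*\big(\omega_\pi(-E)\otimes p'^*-\big)[f],$$
where $\omega_\pi$ is pulled back to $Q$ using $(H,S,A)\in\hat B$.

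Let $M:=\hat B_0\times_{X_{00}}\hat B_0$, a smooth connected variety with points $(K,H,H',A)$. Let $b:\tilde M\to M$ be the blow-up of the diagonal, which has codimension $n$. We will use that
\begin{equation}\label{eq.blowup}
b_*\cO(tE)\simeq\cO_M\qquad(0\leq t\leq n-1),
\end{equation}
where $E$ now denotes the exceptional divisor. The next lemma justifies this notation.

\begin{lemma}\label{lem.Q}
$Q$ is a closed subvariety of $\tilde M$ of codimension $\kappa$, and the exceptional divisor restricts to $E$. The bundle $S$ and the relations \eqref{eq.E} extend to $\tilde M$.
\end{lemma}

\begin{proof}
The blow-up of the diagonal in $\PP(V/K)\times_{X_{00}}\PP(V/K)$ parametrizes tuples $(K,H,H',S,A)$ in which $S$ is any $r$-plane containing $H$ and $H'$. Its exceptional divisor is $\{H=H'\}$, and \eqref{eq.E} holds on it. It contains $\tilde M$ as the strict transform of $M$. It also contains $Q$ as a closed integral subvariety, whose generic point lies in $M$ away from the diagonal. So $Q\subset\tilde M$. The dimensions of $Q$ and $\tilde M$ relative to $X_{00}$ are $n+f+1$ and $2n$.
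\end{proof}

\subsection{Preliminary: pushdowns along $\pi$}

If $\kappa=0$, then $Q=\tilde M$, and we put $\delta:=0$. If $\kappa=1$, then $\bar Q:=b(Q)$ is a divisor containing the diagonal. We let $\delta\geq1$ be its multiplicity there, so that $\cO(Q)\simeq b^*\cO(\bar Q)(-\delta E)$.

\begin{lemma}\label{lem.vanishing}
If $\kappa\leq1$, then $e+\delta=n$ and
\begin{equation}\label{eq.V}
\pi_*\cO\simeq\cO,\qquad \pi_*l^t\simeq0\quad(0<t<e).
\end{equation}
\end{lemma}

\begin{proof}
Both $\pi$ and $E\cap Q\to\hat B_0$ are base changes of $\hat Z\to Z_0$ along smooth surjections, so we may work with the latter map. The divisor $E\subset\tilde M$ is a $\PP^{n-1}$-bundle over $\hat B_0$, and $l$ restricts to $\cO(-1)$ on its fibres. The subvariety $E\cap Q$ is either all of $E$ or a divisor of relative degree $\delta$.

A general fibre therefore has dualizing sheaf $l^{n-\delta}$. By \eqref{eq.omega} this is also $l^e$. As $f\geq1$, we get $e=n-\delta$. Now \eqref{eq.V} follows from the cohomology of $\PP^{n-1}$. When $\kappa=1$, use the two-term resolution of $l^t$ by line bundles of relative degrees $-t-\delta$ and $-t$, and note that $1\leq t+\delta\leq n-1$ for $0\leq t<e$.
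\end{proof}

\subsection{The dual cotwist}

The next result holds for any defect.

\begin{proposition}\label{prop.cotwist}
If \eqref{eq.V} holds, there is an exact triangle $\Sigma\to D\to\Theta$.
\end{proposition}

\begin{proof}
\step{1}{A map $D\to\Theta$} Let $\Gamma$ be the derived fibre product $\hat B\times_X\hat B$, with diagonal $\Delta$. By base change $j^*j_*$ has kernel $\cO_\Gamma$, and its counit is the restriction $\cO_\Gamma\to\cO_\Delta$. Let $\cI$ be the fibre of this restriction. Since $\pi_*\cO\simeq\cO$, the counit $\pi_!\pi^*\to\id$ is invertible. Thus $D$ has kernel $(p,p')_*(\omega_\pi\otimes\cI)[f]$.

Forgetting $K$ gives $\rho:Q\to\Gamma$, which takes $E$ to $\Delta$. Pullback of functions gives a map
$$u:\cI\To\rho_*\cO_Q(-E),$$
and hence a map $D\to\Theta$. Let $\mathcal K\in D^b(X_0\times X_0)$ be the kernel of its cone. We must show that $\mathcal K$ is the kernel of $\Sigma[1]$.

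\step{2}{Koszul resolutions} Let $P\to\hat B$ be the bundle of hyperplanes $H'\subset S$, with section $\Delta=\{H'=H\}$. Then $\Gamma\subset P$ is the derived zero locus of $W\to l'$. So on $P$ the object $\cI$ is the complex
$$\wedge^wW\otimes l'^{-w}\To\cdots\To W\otimes l'^{-1}\To I_\Delta,$$
with the ideal sheaf $I_\Delta$ in degree zero.

The blow-up $\beta:\tilde P\to P$ along $\Delta$ adds a choice of $K\subset H\cap H'$, and \eqref{eq.E} holds on it. Here $Q\subset\tilde P$ is the zero locus of the regular section $W\to m\simeq l'(-E)$. Hence $\cO_Q(-E)$ has a Koszul resolution with terms
$$\wedge^iW\otimes l'^{-i}\big((i-1)E\big),\qquad 0\leq i\leq w.$$
This has a subcomplex with terms $\cO(-E)$ for $i=0$ and $\wedge^iW\otimes l'^{-i}$ for $i\geq1$, whose pushdown by $\beta$ is $\cI$. The inclusion pushes down to $u$. Indeed the two maps agree on $\mathcal H^0$, their source lies in degrees $\leq0$, and their target lies in degrees $\geq0$.

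On $E$ we have $l'=l$ and $\cO(E)\simeq l\otimes m^{-1}$. Filtering the quotient complex, we see that on $P$ the cone of $u$ is an iterated extension of the objects
\begin{equation}\label{eq.pieces}
\wedge^iW\otimes l^{t-i}\otimes\beta_*(m^{-t}|_E)[i],\qquad 1\leq t<i\leq w.
\end{equation}
In particular $\mathcal K$ is supported set-theoretically on the diagonal.

\step{3}{Pushing down} The pushdown of $\mathcal K$ to the first factor is obtained by pushing $\Cone(u)$ along $P\to\hat B$ and applying $\pi_!$. So we may compute it from \eqref{eq.pieces}.

The map $E\to\Delta\simeq\hat B$ is the $\PP^{r-2}$-bundle of quotients $H\to m$, which is pulled back from $X_0$. Therefore $\beta_*(m^{-t}|_E)$ is pulled back from $X_0$. It vanishes for $1\leq t\leq r-2$, and for $t=r-1$ it is $(\det H)^{-1}[2-r]$.

For $t\geq r-1$ we have $0\leq e+t-i<e$. By \eqref{eq.omega} and \eqref{eq.V}, the functor $\pi_!$ then kills \eqref{eq.pieces} unless $i-t=e$. This forces $i=w$ and $t=r-1$, and that term contributes
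$$\omega_{X_0}^{-1}[w+2-r+f]=\omega_{X_0}^{-1}[e+f+1].$$

\step{4}{Identifying the kernel} The first projection is finite on the support of $\mathcal K$. So $\mathcal K[-e-f-1]$ is a sheaf whose pushdown is the line bundle $\omega_{X_0}^{-1}$. Functions from the second factor act on this line bundle through $\mathcal End(\omega_{X_0}^{-1})=\cO_{X_0}$. The sheaf therefore lives on the graph of a morphism $X_0\to X_0$. This morphism fixes every closed point, so it is the identity, as $X_0$ is reduced.
\end{proof}

\subsection{The error term}

For a line bundle $\cL$ on $M$, put $\Phi_\cL:=p_*(\cL\otimes p'^*-)$. Let $\deg\cL$ be its degree on a curve along which $H$ runs through a line of $Y_K$, with $K$, $H'$ and $A$ fixed. These curves form a connected family, so the degree is well defined. Define $\deg'\cL$ in the same way, with $H'$ moving.

\begin{lemma}\label{lem.kill}
If $\deg\cL=-1$, then $F\Phi_\cL\simeq0$. If $\deg'\cL=-e$, then $\Phi_\cL R\simeq0$.
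\end{lemma}

\begin{proof}
The projections $M\to\hat B_0$ are smooth. By Lemma \ref{lem.canonical} and base change, the kernel of $F\Phi_\cL$ is the pushdown of $\cL$ from the variety of tuples $(K\subset H\subset S_1,\ H',\ A)$ with $S_1\in Z$. This pushdown factors through the $\PP^1$-bundle which forgets $H$, and so it vanishes if $\deg\cL=-1$.

Likewise, the kernel of $\Phi_\cL R$ is a shift of the pushdown of $\cL\otimes\omega_j$, and this factors through a $\PP^1$-bundle which forgets $H'$. The degree on the fibres is $\deg'\cL+e-1$.
\end{proof}

\begin{proposition}\label{prop.error}
If $\kappa\leq1$, then $F\Theta R\simeq0$.
\end{proposition}

\begin{proof}
By \eqref{eq.omega} and \eqref{eq.E}, the bundle $\omega_\pi(-E)$ on $Q$ is the restriction of
\begin{equation}\label{eq.L0}
b^*\cL_0\big((e-1)E\big),\qquad\text{where }\cL_0:=m'^e\otimes p^*(\det H\otimes\omega_{X_0}^{-1}).
\end{equation}
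We have $\deg'\cL_0=-e$, so $\Phi_{\cL_0}R\simeq0$. If $\kappa=0$, then $e=n$ and \eqref{eq.blowup} gives $\Theta\simeq\Phi_{\cL_0}[f]$, which finishes this case.

Suppose that $\kappa=1$, and put $\cL_1:=\cL_0(-\bar Q)$. Since $e+\delta=n$, there is an exact sequence
\begin{equation}\label{eq.divisor}
0\To b^*\cL_1\big((n-1)E\big)\To b^*\cL_0\big((e-1)E\big)\To\omega_\pi(-E)|_Q\To0.
\end{equation}
By \eqref{eq.blowup} it gives a triangle $\Phi_{\cL_1}\to\Phi_{\cL_0}\to\Theta[-f]$. By Lemma \ref{lem.kill}, it now suffices to show that $\deg\cL_1=-1$.

Take the curve in $Q$ along which $H$ runs through $\PP(S/K)$, with the other data fixed. Let $\gamma$ be the degree of $p^*\omega_{X_0}$ on it. The degrees we need are
$$\begin{array}{c|c|c|c}
\cO(E) & \omega_\pi(-E) & \omega_Q & \omega_{\tilde M}\\ \hline
1 & e-2-\gamma & -2 & (n-1)+\gamma-(e+1).
\end{array}$$
The second entry comes from \eqref{eq.omega}. The third holds because the curve is a fibre of a $\PP^1$-bundle. The fourth follows from $\omega_{\tilde M}\simeq b^*\omega_M((n-1)E)$ and the formula for $\omega_{j_0}$.

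By adjunction, the first term of \eqref{eq.divisor} restricts on $Q$ to $\omega_\pi(-E)\otimes\omega_{\tilde M}\otimes\omega_Q^{-1}$. Hence
$$\deg\cL_1+(n-1)=(e-2-\gamma)+(n-2+\gamma-e)+2=n-2,$$
as required.
\end{proof}

\subsection{Autoequivalence proof}

\begin{theorem}\label{thm.main}
If $Z$ is regular with $\kappa\leq1$, $\omega_X\simeq\cO_X$ and $w\geq r$, then $T_F$ is an autoequivalence.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop.criterion}. Conditions (1) and (3) hold by Proposition \ref{prop.adjoints}, with $s=e+f>0$. Lemma \ref{lem.vanishing} and Propositions \ref{prop.cotwist} and \ref{prop.error} give $FDR\simeq F\Sigma R\simeq FL$, which is condition (2).
\end{proof}

Together with Section \ref{sec.examples}, this gives:

\begin{corollary}\label{cor.examples}
$T_F$ is an autoequivalence in cases (1)--(4) of Theorem \ref{key.homogeneous}.
\end{corollary}

\section{Properties of the twist}\label{sec.properties}

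\subsection{Failure of sphericity}

\begin{proposition}\label{prop.not_spherical}
In cases (2)--(4) of Theorem \ref{key.homogeneous}, the functor $F$ is not spherical.
\end{proposition}

\begin{proof}
Suppose it is. Then $\Sigma^{-1}L\simeq R\simeq CL$, and taking right adjoints gives $F\Sigma\simeq FC^{-1}$. The cotwist acts on $\ker F$ by a shift, so $\Sigma$ preserves $\ker F$.

Take a point $y\in X_{00}$ and put $\cG:=j_{0*}(m\otimes\pi_0^*\cO_y)$. As in Lemma \ref{lem.kill}, we compute $F\cG$ and $F\Sigma\cG$ by first pushing down the $\PP^1$-bundle which forgets $H$. For $\cG$ the line bundle involved has degree $-1$, so $F\cG\simeq0$. For $\Sigma\cG$ it has non-negative degree, by the table in Section \ref{sec.examples}. We then get a non-zero complex whose support maps injectively to $X$. So $F\Sigma\cG\not\simeq0$, a contradiction.
\end{proof}

\subsection{Action on points}\label{sec.points}

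Here $W$ is arbitrary, and $X$ need not be Calabi--Yau. We identify $Z$ with the zero section of $X$, and write $\cO_S$ for the skyscraper sheaf at $S\in Z$. Two members of $Z$ are \emph{adjacent} if they meet in dimension $r-1$.

\begin{lemma}\label{lem.support}
Away from the point $S_1$, the support of $T_F\cO_{S_1}$ is the set of $S\in Z$ adjacent to $S_1$.
\end{lemma}

\begin{proof}
The support of a pullback is the preimage of the support. The support of a pushdown is the image of the support, over any open set where the map is finite on the support. Now $\pi$ is injective on $j^{-1}(S_1)$, so $R\cO_{S_1}$ has support $\{H\subset S_1,\ A=0\}$. Its pullback by $\pi$ has support $\{H\subset S\cap S_1,\ A=0\}$, and $j$ is injective on this set where $S\neq S_1$.
\end{proof}

\begin{lemma}\label{lem.transversal}
Suppose that $T_F$ is fully faithful, and let $\ell_1,\ell_2$ be disjoint lines of $Y_K$. Then the closed set of pairs in $\ell_1\times\ell_2$ which are joined by a line has no isolated point.
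\end{lemma}

\begin{proof}
Write $\ell_i=\PP(S_i/K)$, so that $S_1\cap S_2=K$. If $S$ is adjacent to both, then $S\cap S_1$ and $S\cap S_2$ are distinct hyperplanes of $S$, and their intersection must be $K$. By Lemma \ref{lem.support}, the set in question is therefore identified with the support of $\mathcal Hom(T_F\cO_{S_1},T_F\cO_{S_2})$. An isolated point would give a direct summand with non-zero hypercohomology. But $\RHom(\cO_{S_1},\cO_{S_2})\simeq0$.
\end{proof}

\begin{theorem}\label{thm.converse}
If $Z$ is uniform and $T_F$ is fully faithful, then $\kappa\leq1$.
\end{theorem}

\begin{proof}
By a \emph{chain} we mean a choice of $K$, of lines $\ell_1,\ell,\ell_2$ of $Y_K$, and of points $H\in\ell_1\cap\ell$ and $H'\in\ell\cap\ell_2$. The variety of chains is flat, with irreducible general fibre, over the irreducible variety of tuples $(K,\ell,H,H')$. So it is irreducible. Consider the closed condition
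\begin{quote}
$(*)$\quad every point of $\ell_2$ lies on a line which meets $\ell_1$.
\end{quote}
It holds if $\ell_1$ meets $\ell_2$. Otherwise Lemma \ref{lem.transversal} gives a curve of joined pairs through $(H,H')$, and this curve surjects onto $\ell_1$ or $\ell_2$. Thus every chain satisfies $(*)$, possibly after reversal. By irreducibility and symmetry, every chain satisfies $(*)$.

Fix $\ell_1\subset Y_K$, and let $N$ be the union of the lines meeting it. By flatness $\dim N\leq f+2$. By $(*)$, a line which meets $N$ is contained in $N$. As $Y_K$ is connected by chains of lines, we have $N=Y_K$, and so $n\leq f+2$.
\end{proof}

\subsection{Generalized Grassmannians}

In this subsection the characteristic is zero.

\begin{definition}\label{def.generalized}
Let $G$ be a simple simply connected group. Choose simple roots $\alpha_1,\dots,\alpha_r$ forming a path in the Dynkin diagram, such that $\alpha_1,\dots,\alpha_{r-1}$ is a connected component of type $A_{r-1}$ after $\alpha_r$ is removed. Let $V$ be the fundamental representation attached to $\alpha_1$, and let $P_i$ be the maximal parabolic attached to $\alpha_i$. Under $P_r$, a highest weight vector generates an $r$-plane with stabilizer $P_r$. We call its orbit $Z=G/P_r\subset\Gr(r,V)$ a \textbf{generalized Grassmannian of $r$-planes}.
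\end{definition}

\begin{theorem}\label{thm.homogeneous}
For such $Z$ and any $W$, the twist $T_F$ is an autoequivalence if and only if $(Z,w)$ is as in (1), (2) or (3) of Theorem \ref{key.homogeneous}.
\end{theorem}

\begin{proof}
One direction is Corollary \ref{cor.examples}. Suppose that $T_F$ is an autoequivalence.

\step{1}{The type} The group $P_r$ acts transitively on flags in its $r$-plane. So $Z_0=G/P_{r-1}$ and $Z_{00}=G/P_{r-2}$, where $P_0:=G$, and $\hat Z$ and $\hat Z_0$ are homogeneous. Remove $\alpha_1,\dots,\alpha_{r-2}$ from the Dynkin diagram. This leaves a connected diagram with end node $\alpha_{r-1}$, and $Y_K$ is the flag variety for this node. Removing $\alpha_{r-1}$ as well and marking $\alpha_r$ gives the fibre of $\pi$. Two distinct maximal parabolics containing a common Borel subgroup generate the whole group, so $Y_K$ is connected by chains of lines. Thus $Z$ is uniform.

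The connected diagrams of rank at least two with a marked end node are, up to isomorphism, as follows.
$$\begin{array}{l|l}
\text{diagram and node} & (n,f)\\ \hline
A_k & (k,\ k-1)\\
B_k,\ C_k\ (k\geq2),\text{ first node} & (2k-1,\ 2k-3)\\
D_k\ (k\geq4),\text{ first node} & (2k-2,\ 2k-4)\\ \hline
B_k,\ C_k\ (k\geq3),\text{ last node} & (k(k+1)/2,\ k-1)\\
D_k\ (k\geq5),\text{ spin node} & (k(k-1)/2,\ 2k-4)\\
E_6 & (16,10),\ (21,9)\\
E_7 & (27,16),\ (33,15),\ (42,12)\\
E_8 & (57,27),\ (78,21),\ (92,15)\\
F_4,\text{ either end} & (15,6)\\
G_2,\text{ either end} & (5,1)
\end{array}$$
Theorem \ref{thm.converse} requires $n\leq f+2$, which leaves the first three rows. Reattaching $\alpha_1,\dots,\alpha_{r-2}$, we find that $G$ is classical and $V$ is its standard representation. So $Z$ is one of the stated Grassmannians.

\step{2}{The value of $w$} We have $\omega_X\simeq(\det S)^{w_0-w}$, where $w_0$ is the stated value. The object $\cG:=T_F\cO_{S_1}$ has proper support. Serre duality for $\cG$ and for $\cO_{S_1}$, together with Yoneda's lemma, gives $\cG\otimes\omega_X\simeq\cG$. By Lemma \ref{lem.support}, the support of some cohomology sheaf of $\cG$ contains a projective curve in $Z$. Pull this sheaf back to the normalization of the curve and compare degrees. We find that $\omega_X$ has degree zero there, so $w=w_0$.
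\end{proof}

\section{Twists for lines on complete intersections}\label{sec.lines}

Let $Y\subsetneq\PP V$ be a smooth complete intersection of degrees $p_i\geq2$. Assume that its scheme of lines $Z\subset\Gr(2,V)$ is smooth and connected of the expected dimension. Put
$$w:=d-\sum_i\binom{p_i+1}{2},\qquad c:=\sum_i\binom{p_i}{2},$$
and assume that $w\geq2$. Adjunction gives $\omega_X\simeq\cO_X$ and $\omega_Y\simeq\cO(-w-c)$. The lines through a point of $Y$ are cut out by $\sum p_i\leq d-3$ equations in $\PP^{d-2}$. So $Z$ is regular with $Z_0=Y$, and we find $\kappa=\sum(p_i-1)$ and $\omega_{X_0}\simeq\cO(-c)$.

\begin{remark}
The twist $T_F$ already fails to be fully faithful for complex cubics. Two disjoint lines on a smooth cubic surface section have exactly five transversals, so Lemma \ref{lem.transversal} applies.
\end{remark}

Regard $Y$ as the zero section of $X_0$, and define
$$\cN:=\langle\cO_Y(-1),\dots,\cO_Y(c-2)\rangle,\qquad \cA:=\cN^\perp\subset D^b(X_0),$$
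with inclusion $\iota:\cA\to D^b(X_0)$.

\begin{theorem}\label{thm.lines}
The functor $F\iota$ has both adjoints, and $T_{F\iota}$ is an autoequivalence of $D^b(X)$.
\end{theorem}

\begin{proof}
We treat at the same time $\cN':=\cN\otimes\cO(1)$ and $\cA':=\cN'^\perp$.

\step{1}{Adjoints} By the Koszul resolution, $\RHom_{X_0}(\cO_Y(t),\cO_Y(t'))$ is built from the groups $H^\bullet(Y,\cO(t'-t-i))$ with $0\leq i\leq w$. Since $\omega_Y\simeq\cO(-w-c)$, the generators of $\cN$ form an exceptional collection. They have proper support, so $\iota$ has a left adjoint $\iota^L$ which kills $\cN$. Serre duality gives $\cA={}^\perp(\Sigma^{-1}\cN)$. Hence $\iota$ also has a right adjoint $\iota^R$, and the cone of $\iota\iota^R\to\id$ takes values in $\Sigma^{-1}\cN$. It follows that
\begin{equation}\label{eq.project}
\iota^L\Sigma\,\iota\iota^R\overset{\sim}{\To}\iota^L\Sigma.
\end{equation}
The same holds for $\cA'$.

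\step{2}{Resolving $Q$} Here $\tilde M$ is the blow-up of the diagonal in $Y\times Y$. On $\tilde M$, the restriction to $S$ of each equation of $Y$ is divisible by the product of the linear forms $S\to l$ and $S\to l'$. The quotients give a section of
$$\bigoplus_i\Sym^{p_i-2}S^\vee\otimes l^{-1}\otimes l'^{-1}$$
with zero scheme $Q$. This bundle has rank $\kappa$, so the section is regular. By \eqref{eq.E}, the dual bundle is filtered by the line bundles $m^a\otimes m'^{a'}((a'+1)E)$ with $a+a'=p_i$ and $a,a'\geq1$. So every term of the Koszul complex, other than $\cO$, is filtered by bundles
$$m^a\otimes m'^{a'}(tE),\qquad 1\leq a,a'\leq c,\quad 1\leq t\leq c+\kappa.$$
A direct count gives $e+c+\kappa=n$. Restricting the Koszul complex to $E$ then proves \eqref{eq.V}, as in Lemma \ref{lem.vanishing}.

\step{3}{The error term} Tensor the Koszul complex with \eqref{eq.L0} and apply \eqref{eq.blowup}. Since $\omega_{j_0}\simeq m^{e+1}$, we find that $\Theta$ is an iterated extension of shifts of the functors
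$$\cO_Y(c-1-a)\otimes\RHom_{X_0}\big(\cO_Y(a'-1),-\big),$$
where either $a=a'=0$ or $1\leq a,a'\leq c$. A functor of the first kind kills $\cA$ and takes values in $\cN'$. A functor of the second kind takes values in $\cN$ and kills $\cA'$. So $\iota^L\Theta\iota\simeq0$ for both subcategories. By Proposition \ref{prop.cotwist}, the dual cotwist of $F\iota$ is $\iota^LD\iota\simeq\iota^L\Sigma\iota$.

\step{4}{Conclusion} We follow the proof of Proposition \ref{prop.criterion}. For $F\iota$, the map $\theta$ is replaced by the composite
$$\iota^LD\,\iota\iota^RR\To\iota^LDR\overset{\iota^L\theta}{\To}\iota^LL.$$
Precomposing with the map induced by $\nu:\Sigma\to D$ gives the isomorphism \eqref{eq.project}, applied after $R$. So the composite has a section. Its source and target are isomorphic, by Step 3 and \eqref{eq.project}. Steps 2 and 3 of that proof now show that the twists for $\cA$ and $\cA'$ are fully faithful.

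Finally, $\DD_0\cO_Y(t)$ is a shift of $\cO_Y(-t-2)$. Hence
$$\DD_0\cA={}^\perp\langle\cO_Y(-c),\dots,\cO_Y(-1)\rangle=\cA',$$
using Serre duality once more. So $\DD$ exchanges the twist for $\cA'$ with $T'_{F\iota}$. Therefore $T'_{F\iota}$ kills no non-zero object, and $T_{F\iota}$ is an autoequivalence.
\end{proof}

\end{document}
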